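# Double covers and the Liu–Xu vanishing identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of X. Liu's paper *On certain vanishing identities for Gromov–Witten invariants*, and of the full conjectures of K. Liu and H. Xu. We apply Mumford's formula for the Hodge bundle to a double cover of a curve and average over all covers. This separates the boundary terms of the formula and shows that they vanish separately. The proof uses neither virtual localization nor the explicit topological recursion relations in genus 2 and 3.

## 1. The theorem and its history

Let $(V,\omega)$ be a compact symplectic manifold. Let $\gamma_\alpha$ and $\gamma^\alpha$ be dual bases of $H=H^*(V;\mathbb C)$ for the Poincaré pairing $(\ ,\ )$, with $\gamma_1=1$. As in [L], repeated Greek indices are summed and Koszul signs are suppressed. Let $F_g(t)$ be the genus $g$ descendant potential, and put
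$$\tau_n(\gamma_\alpha)=\partial/\partial t_n^\alpha,\qquad t_n=t_n^\alpha\gamma_\alpha,\qquad \tilde t_n=t_n-\delta_{n,1}\gamma_1,$$
with $\tau_n=0$ for $n<0$. For a monomial $P=\tau_{p_1}(x_1)\cdots\tau_{p_a}(x_a)$, write $|P|=a$ and $\langle\!\langle P\rangle\!\rangle_g=PF_g$. We extend the brackets multilinearly over functions of $t$.

Define $H$-valued series $J_g^j$ for all integers $j$ by
$$J_g^{n}=\langle\!\langle\tau_n(\gamma_\alpha)\rangle\!\rangle_g\,\gamma^\alpha,\qquad J_g^{-1-n}=\delta_{g,0}(-1)^n\,\tilde t_n\qquad(n\ge0).$$
The second formula is the convention of [LX, §5] for negative descendants, in which $\langle\tau_{-2}(\mathrm{pt})\rangle_{0,0}=1$. Set
$$\Phi_g^m=\sum_{j=0}^m(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)\tau_{m-j}(\gamma^\alpha)\rangle\!\rangle_g,\qquad
\Psi^m_{h,h'}(P,Q)=\sum_{j\in\mathbb Z}(-1)^j\big(PJ_h^j,\;QJ_{h'}^{m-j}\big).$$
Each monomial in $t$ receives only finitely many contributions.

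**Theorem 1.** *For all $g,h,h'\ge0$ and all monomials $P,Q$:*

(i) *$\Phi_g^m=0$ if $m>2g$.*

(ii) *$\sum_{h+h'=g}\Psi^m_{h,h'}(P,Q)=0$ if $m\ge 2g-3+|P|+|Q|$.*

(iii) *$\Psi^m_{h,h'}(P,Q)=0$ if $m\ge 3(h+h')-3+|P|+|Q|$.*

### Liu's theorems are special cases

Parts (i) and (ii) are Conjectures A and C of [L]. Liu's **Theorem 0.1** is (i) in the range $m\ge3g+\delta_{g,0}$.

Take $P=Q=1$ and $m=2k-2$ in (ii), write out the terms with a negative index, and divide by $2$. For $k\ge g$ this gives
$$-\sum_n\tilde t_n^\alpha\langle\!\langle\tau_{n+2k-1}(\gamma_\alpha)\rangle\!\rangle_g+\frac12\sum_{h=0}^g\sum_{j=0}^{2k-2}(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)\rangle\!\rangle_h\langle\!\langle\tau_{2k-2-j}(\gamma^\alpha)\rangle\!\rangle_{g-h}=\frac12\delta_{g,0}\delta_{k,0}(t_0,t_0),$$
which is Conjecture B. Liu's **Theorem 0.2** says that A in genus $g$ is equivalent to B in genus $g+1$, and that B holds when $2k\ge3g-1$ or $g\le3$. All of this follows, since Theorem 1 gives A and B outright.

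Suppose that $h>0$ or $|P|\ge2$, and that $h'>0$ or $|Q|\ge2$. Then no negative index contributes, so
$$\Psi^m_{h,h'}(P,Q)=\sum_{j=0}^m(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)P\rangle\!\rangle_h\langle\!\langle\tau_{m-j}(\gamma^\alpha)Q\rangle\!\rangle_{h'}.\tag{1}$$
Thus (iii) gives the first identity of Liu's **Theorem 0.3**. If $h=0$, $P=\tau_p(x)$ and $h'=g\ge1$, there is one more term, with $j=-1-p$. Then (iii) gives the second identity:
$$\sum_{j=0}^m(-1)^j\langle\!\langle\tau_j(\gamma_\alpha)\tau_p(x)\rangle\!\rangle_0\langle\!\langle\tau_{m-j}(\gamma^\alpha)Q\rangle\!\rangle_g=\langle\!\langle\tau_{p+m+1}(x)Q\rangle\!\rangle_g\qquad(m\ge3g-2+|Q|).$$

### Previous proofs

Statements (i) and (ii) were conjectured by K. Liu and Xu [LX], who proved them for a point. X. Liu [L] proved the three theorems just recalled. He used dimension counts, the Faber–Pandharipande equations for Hodge integrals [FP1], and explicit topological recursion relations in genus up to 3. The genus 3 relation has 29 terms.

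Liu and Pandharipande [LP] then proved the full conjectures, stating their results for projective targets. Theirs is the simplest earlier proof that I know. They obtain relations on $\overline M_{g,n}$ by virtual localization on $\overline M_{g,n}(\mathbb P^1,1)$, twisted by $R^1\pi_*f^*\mathcal O(-2)$, and combine these with Mumford's formula. They also import three results from [L]: the genus 0 case, Theorem 0.2 and Proposition 3.2.

### What is new

The contribution here is the proof.

* Section 2 derives the necessary Liu–Pandharipande relations from Mumford's formula, on which both earlier proofs already depend. The virtual class and the localization theorem are replaced by a count of double covers. To my knowledge this derivation is new.
* Sections 3 and 4 pass to Gromov–Witten invariants using only the standard axioms. The Hodge integral equations are not needed, and one identity handles all unstable cases at once. These sections shorten known arguments, which are credited where they occur.

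No result of [L], [LP] or [LX] is used.

## 2. Two relations on the moduli space of curves

Cohomology in this section has rational coefficients. Let $\psi,\psi'$ be the cotangent classes at the two branches of a node, and put
$$\theta_m=\sum_{j=0}^m(-1)^j\psi^j\psi'^{\,m-j}.$$
For $2g-2+n>0$ and $A\subset[n]=\{1,\dots,n\}$, consider the gluing maps
$$\xi:\overline M_{g-1,n+2}\to\overline M_{g,n},\qquad \iota_{h,A}:\overline M_{h,A\cup\{\bullet\}}\times\overline M_{g-h,A^c\cup\{\bullet'\}}\to\overline M_{g,n}.$$
Omitting moduli spaces that do not exist, define
$$N_{\rm irr}=\xi_*\theta_m,\qquad N_A=\sum_h(\iota_{h,A})_*\theta_m .$$
**Throughout this section $m\ge0$ is even and $d=m+1$.** In particular $N_A=N_{A^c}$.

**Proposition 2** (compare [LP, Theorem 2 and Proposition 1]). *On $\overline M_{g,n}$:*

(a) *$N_{\rm irr}=0$ if $m\ge2g$.*

(b) *$N_A=0$ if $2\le|A|\le n-2$ and $m\ge2g-3+n$.*

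We use two classical facts.

**Mumford's formula** ([M, §5]; see [F] for marked points). The Hodge bundle $\mathbb E$ satisfies $\mathrm{ch}_{2i}(\mathbb E)=0$ for $i>0$, and
$$\mu\,\mathrm{ch}_d(\mathbb E)=\kappa_d-\sum_{i=1}^n\psi_i^d+\frac12\sum_{A\subset[n]}N_A+\frac12N_{\rm irr}.\tag{2}$$
Here $\mu=(d+1)!/B_{d+1}$, where $B_{d+1}$ is the Bernoulli number. The class $\kappa_d$ is the pushforward of $c_1(\omega^{\log}_C)^{d+1}$ from the universal curve.

**Admissible double covers** [ACV, §§2–4]. Let $I\subset[n]$ have even size. There is a smooth proper Deligne–Mumford stack $R_I$ of admissible $\mathbb Z/2$-covers $f:\tilde C\to C$ of stable $n$-pointed curves of genus $g$. These covers are branched at the markings in $I$, possibly at nodes, and nowhere else. We allow $\tilde C$ to be disconnected. The map $p:R_I\to\overline M_{g,n}$ is flat, proper and quasi-finite. At a branched node, the universal cover has the local form
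$$\{uv=s\}\longrightarrow\{xy=s^2\},\qquad x=u^2,\quad y=v^2.\tag{3}$$

For smooth $C$, a cover is a monodromy homomorphism $H_1(C\setminus I)\to\{\pm1\}$ that takes the value $-1$ on the loop around each point of $I$. These form a torsor under $H^1(C;\{\pm1\})$, and each cover has two automorphisms.

The Hodge bundle of $\tilde C$ splits under the involution as $p^*\mathbb E\oplus\mathbb E^-$. Put $\varepsilon=2^{-d-1}$ and
$$X_I=\kappa_d-\sum_{i=1}^n(-1)^{|I\cap\{i\}|}\psi_i^d+\frac12\sum_{A\subset[n]}(-1)^{|I\cap A|}N_A .$$

**Lemma 3.** *We have*
$$\frac{\mu}{\deg p}\;p_*\mathrm{ch}_d(\mathbb E^-)=\varepsilon\,\mu\,\mathrm{ch}_d(\mathbb E)+(1-\varepsilon)X_I .$$

*Proof.* Mark $\tilde C$ at all preimages of the markings. Its connected components are then stable, so (2) applies to it. (Labelling the preimages and components requires only a finite étale base change, which is injective on rational cohomology.) On $R_I$, compare each term of (2) for $\tilde C$ with the corresponding term for $C$.

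* Since $\omega^{\log}_{\tilde C}=f^*\omega_C^{\log}$, the $\kappa$ term is multiplied by $2$.
* An unbranched marking or node has two preimages, at which $f$ is a local isomorphism. Its term is multiplied by $2$.
* A branched marking has one preimage, with cotangent class $\psi_i/2$. Its term is multiplied by $2^{-d}$.
* A branched node has one preimage. By (3), both cotangent classes are halved, and the divisor where the node persists is $s=0$ instead of $s^2=0$. Its term is multiplied by $2^{-m}\cdot\frac12=2^{-d}$.

Subtract the formula for $C$. We find that $\mu\,\mathrm{ch}_d(\mathbb E^-)$ is the pullback of the right side of (2), with weight $2^{-d}-1$ on the branched terms and weight $1$ on all others. Equivalently, each term has weight
$$\varepsilon+(1-\varepsilon)\chi,$$
where $\chi=-1$ on the branched terms and $\chi=1$ on the others.

At a node, $\chi$ is the monodromy along the vanishing cycle of a nearby smooth curve. Since $p$ is flat, the degrees of the loci $\chi=\pm1$ over a boundary divisor, taken with their multiplicities, can be computed by counting covers of that smooth curve. By the projection formula, applying $p_*/\deg p$ therefore replaces each $\chi$ by its mean over the covers of a smooth curve $C$. The means are as follows.

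* For $\kappa_d$ the mean is $1$. For the $i$th marking it is $(-1)^{|I\cap\{i\}|}$.
* A cycle separating $A$ from $A^c$ is homologous to the sum of the loops around the points of $I\cap A$. The mean is $(-1)^{|I\cap A|}$.
* A nonseparating cycle is nonzero in $H_1(C;\mathbb Z/2)$. Twisting by a suitable element of $H^1(C;\{\pm1\})$ therefore reverses $\chi$. The mean is $0$.

These are exactly the coefficients that turn the right side of (2) into $X_I$. ∎

*Proof of Proposition 2.* Suppose that a vector bundle $E$ of rank $r$ has $\mathrm{ch}_{2i}(E)=0$ for all $i>0$. Its Chern polynomial then satisfies $c(x)c(-x)=1$, so
$$\sum_{k\ge1}(-1)^{k-1}k!\,\mathrm{ch}_k(E)\,x^{k-1}=\frac{c'(x)}{c(x)}=c'(x)\,c(-x).$$
The right side has degree less than $2r$. Hence $\mathrm{ch}_k(E)=0$ for $k>2r$.

This applies to $\mathbb E$. It also applies to $\mathbb E^-$, which is a difference of Hodge bundles. The rank of $\mathbb E^-$ is $g-1+|I|/2$ for connected covers, by Riemann–Hurwitz, and $g$ for the disconnected cover. Lemma 3 now gives
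$$X_I=0\qquad\text{whenever }d>\max(2g,\ 2g-2+|I|).\tag{4}$$

(a) Here $d>2g$, so $\mathrm{ch}_d(\mathbb E)=0$ and $X_\emptyset=0$. Formula (2) reads $\mu\,\mathrm{ch}_d(\mathbb E)=X_\emptyset+\frac12N_{\rm irr}$. Hence $N_{\rm irr}=0$.

(b) Here $d\ge2g-2+n$ and $n\ge4$. The numbers $2g$ and $2g-2+|I|$ are even and at most $d$, while $d$ is odd. So (4) applies to every even subset $I$. By orthogonality of characters, the sum
$$\sum_{|I|\ \rm even}(-1)^{|I\cap A|}(-1)^{|I\cap A'|}$$
equals $2^{n-1}$ if $A'\in\{A,A^c\}$ and is zero otherwise. Neither $A$ nor $A^c$ is empty or a singleton, so the $\kappa$ and $\psi_i$ terms drop out of the following sum:
$$0=2^{1-n}\sum_{|I|\ \rm even}(-1)^{|I\cap A|}X_I=\tfrac12(N_A+N_{A^c})=N_A.\qquad∎$$

*A numerical check.* Take $g=2$, $n=0$ and $d=3$. Of the 16 covers, only the disconnected one contributes to $\mathrm{ch}_3(\mathbb E^-)$, and $\varepsilon=1/16$. Lemma 3 gives $X_\emptyset=0$. This says $\int_{\overline M_2}\kappa_3=\frac12\left(\frac1{24}\right)^2=\frac1{1152}$, the known value.

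*Credit.* The vanishing of $\mathrm{ch}_k(\mathbb E)$ for $k>2g$ is observed in [FP1], and Mumford's formula is applied to hyperelliptic covers in [FP2]. The expression for $\mathrm{ch}_d(\mathbb E^-)$ before averaging is a special case of Chiodo's formula [C]; see [LMN] for general covers. Chern classes of such bundles have been used to produce other tautological relations, for example in [CJ].

## 3. From classes at a node to descendants

Let $P$ be a monomial with $|P|=n$, where $2g-2+n>0$, and let $\theta\in H^*(\overline M_{g,n})$. Write $\langle\!\langle P\mid\theta\rangle\!\rangle_g$ for the correlator with the pullback of $\theta$ inserted. The pullback is along the morphism that forgets the map to $V$, forgets the points carrying the variables $t$, and stabilizes. We identify $v\in H$ with $\tau_0(v)$.

We use the divisor equation and the following standard properties of Gromov–Witten invariants [KM1], [KM2], [Ge], [Gi]. They are also the starting point of [L] and [LP].

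**String equation.** The vector field $\mathcal S=-\sum_{n\ge0}\tilde t_{n+1}^\alpha\tau_n(\gamma_\alpha)$ satisfies $\mathcal SF_g=\frac12\delta_{g,0}(t_0,t_0)$.

**Splitting axioms.** If $A$ indexes the factors of $P$ and $A^c$ those of $Q$, then
$$\langle\!\langle PQ\mid(\iota_{h,A})_*(\theta\boxtimes\theta')\rangle\!\rangle_{h+h'}=\langle\!\langle\gamma_\alpha P\mid\theta\rangle\!\rangle_h\langle\!\langle\gamma^\alpha Q\mid\theta'\rangle\!\rangle_{h'}.$$
Likewise, $\langle\!\langle P\mid\xi_*\theta\rangle\!\rangle_{g+1}=\langle\!\langle\gamma_\alpha\gamma^\alpha P\mid\theta\rangle\!\rangle_g$.

**Comparison of cotangent lines.** The first cotangent class on the space of stable maps is the pullback of $\psi_1$ plus a boundary divisor. On this divisor, the first point lies on a genus 0 tail that contains no other retained point. Thus
$$\langle\!\langle\tau_{k+1}(v)P\mid\theta\rangle\!\rangle_g=\langle\!\langle\tau_k(v)P\mid\psi_1\theta\rangle\!\rangle_g+\langle\!\langle\tau_k(v)\gamma_\alpha\rangle\!\rangle_0\langle\!\langle\gamma^\alpha P\mid\theta\rangle\!\rangle_g.\tag{5}$$

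The next lemma plays the role of [L, Proposition 3.2]. It rests on the well-known unitarity of the operator called $S$ in [Gi], which we prove along the way.

**Lemma 4.** *Let $m\ge0$. Whenever the source of the gluing map is stable,*
$$\Psi^m_{h,h'}(P,Q)=\langle\!\langle PQ\mid(\iota_{h,A})_*\theta_m\rangle\!\rangle_{h+h'},\qquad P\,\Phi_g^m=\langle\!\langle P\mid\xi_*\theta_m\rangle\!\rangle_{g+1}.$$

*Proof.* Work with power series in $1/z$, and put
$$[v]_z=\sum_{k\ge0}\tau_k(v)z^{-k-1},\qquad U_zv=v+\langle\!\langle[v]_z\,\gamma_\alpha\rangle\!\rangle_0\,\gamma^\alpha .$$
Multiplying (5) by $z^{-k-1}$ and summing over $k\ge0$ gives
$$\langle\!\langle[v]_zP\mid(z-\psi_1)\theta\rangle\!\rangle_g=\langle\!\langle(U_zv)P\mid\theta\rangle\!\rangle_g .$$
Since $\theta$ is arbitrary,
$$\langle\!\langle[v]_zP\mid\theta\rangle\!\rangle_g=\Big\langle\!\!\Big\langle(U_zv)P\ \Big|\ \frac{\theta}{z-\psi_1}\Big\rangle\!\!\Big\rangle_g.\tag{6}$$

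The string equation, differentiated twice, reads
$$\langle\!\langle\tau_i(u)\tau_j(v)\,\mathcal S\rangle\!\rangle_0=\langle\!\langle\tau_{i-1}(u)\tau_j(v)\rangle\!\rangle_0+\langle\!\langle\tau_i(u)\tau_{j-1}(v)\rangle\!\rangle_0+\delta_{i,0}\delta_{j,0}(u,v).$$
It gives the first and last equalities in
$$(u,v)=-z^2\langle\!\langle[u]_{-z}[v]_z\,\mathcal S\rangle\!\rangle_0=\langle\!\langle(U_{-z}u)(U_zv)\,\mathcal S\rangle\!\rangle_0=(U_{-z}u,U_zv).$$
In the first equality, the two-point terms cancel because they carry the factors $-1/z$ and $1/z$. The middle equality is (6), applied twice on the point $\overline M_{0,3}$. Consequently
$$U_{-z}\gamma_\alpha\otimes U_z\gamma^\alpha=\gamma_\alpha\otimes\gamma^\alpha.\tag{7}$$

Now insert
$$[\gamma_\alpha]_{-z}\otimes[\gamma^\alpha]_z=-\sum_{m\ge0}z^{-m-2}\sum_{j=0}^m(-1)^j\,\tau_j(\gamma_\alpha)\otimes\tau_{m-j}(\gamma^\alpha)$$
at two marked points, which may belong to one correlator or to two. By (6) and (7), this has the same effect as inserting $\gamma_\alpha\otimes\gamma^\alpha$ together with the class
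$$\frac1{(-z-\psi)(z-\psi')}=-\sum_{m\ge0}z^{-m-2}\theta_m .$$
Compare coefficients of $z^{-m-2}$, then apply (1) and the splitting axioms. ∎

## 4. Proof of Theorem 1

### Part (i)

For odd $m$, the substitution $j\mapsto m-j$ shows that $\Phi_g^m=0$. So let $m$ be even, with $m\ge2(g+1)$. If $g\ge1$, Lemma 4 and Proposition 2(a) on $\overline M_{g+1,0}$ give
$$\Phi_g^m=\langle\!\langle\ \mid N_{\rm irr}\rangle\!\rangle_{g+1}=0 .$$

Let $g=0$. Since $\theta_m=0$ on the point $\overline M_{0,3}$, Lemma 4 shows that all first derivatives of $\Phi_0^m$ vanish. It remains to show that its value $\phi_\beta$ at $t=0$ vanishes in each curve class $\beta$. If $\omega(\beta)\le0$, there are no two-pointed stable maps of genus $0$ and class $\beta$, so $\phi_\beta=0$. Otherwise apply the divisor equation to $\tau_0(\omega)\Phi_0^m=0$:
$$0=\omega(\beta)\phi_\beta+\sum_{i+j=m-1}(-1)^i\Big(\langle\tau_i(\gamma_\alpha)\tau_j(\omega\cup\gamma^\alpha)\rangle_{0,\beta}-\langle\tau_i(\omega\cup\gamma_\alpha)\tau_j(\gamma^\alpha)\rangle_{0,\beta}\Big).$$
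Each difference vanishes because multiplication by $\omega$ is self-adjoint. Hence $\phi_\beta=0$.

### Parts (ii) and (iii)

We treat the two parts together.

* For (ii), put $\Psi^m=\sum_{h+h'=g}\Psi^m_{h,h'}$ and $e=2g-3$.
* For (iii), put $\Psi^m=\Psi^m_{h,h'}$ and $e=3(h+h')-3$.

We must show that $\Psi^m(P,Q)=0$ whenever
$$m\ge e+|P|+|Q|.\tag{8}$$

**Step 1: $|P|,|Q|\ge2$ and $m$ even.** Here $m>0$ and all the moduli spaces are stable, so Lemma 4 applies. For (ii) it gives $\Psi^m(P,Q)=\langle\!\langle PQ\mid N_A\rangle\!\rangle_g$, which vanishes by Proposition 2(b). For (iii), the class $\theta_m$ is itself zero, because
$$\dim\big(\overline M_{h,|P|+1}\times\overline M_{h',|Q|+1}\big)=e+|P|+|Q|-1<m.$$

**Step 2: a recursion.** The idea of reducing the number of insertions by the string equation is from [LP, §2]. Keeping the negative indices removes the case distinctions made there.

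Let $P^-$ be the sum of the monomials obtained from $P$ by lowering one descendant index by $1$. As differential operators, $\mathcal SP=P\mathcal S+P^-$. We claim that
$$\mathcal SJ_h^j=J_h^{j-1}\qquad\text{for every }j\in\mathbb Z.$$
For $j\ge0$ this is the string equation differentiated once. For $j<0$ it follows from $\mathcal S\tilde t_n=-\tilde t_{n+1}$. Therefore
$$PJ_h^{j-1}=\mathcal SPJ_h^j-P^-J_h^j.$$
Pair this with $(-1)^{j-1}QJ_{h'}^{m+1-j}$ and sum over $j$. Extending $\Psi$ linearly, we obtain
$$\Psi^m(P,Q)=\sum_{n\ge0}\tilde t_{n+1}^\alpha\,\Psi^{m+1}\big(\tau_n(\gamma_\alpha)P,\,Q\big)+\Psi^{m+1}(P^-,Q).\tag{9}$$
If the left side satisfies (8), so does every term on the right.

**Step 3: the remaining cases.** If $|P|,|Q|\ge2$ and $m$ is odd, every term on the right of (9) vanishes by Step 1. This settles all cases with $|P|,|Q|\ge2$.

For general $P$ and $Q$, apply (9) repeatedly to its own last term. The process stops, because repeated lowering eventually kills $P$. It expresses $\Psi^m(P,Q)$ as a combination of terms $\Psi^{m'}(P',Q)$ with $|P'|=|P|+1$ and $m'\ge m+1$. All of these still satisfy (8). Since
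$$\Psi^m_{h,h'}(P,Q)=(-1)^m\Psi^m_{h',h}(Q,P),$$
we can raise $|Q|$ in the same way. After raising each at most twice, only terms with $|P|,|Q|\ge2$ remain, and these vanish. ∎
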